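\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\St}{St}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rmax}{\mathbb{R}_{\max}}
\numberwithin{equation}{section}

\title{The Burnside Problem for Matrices over\\Commutative Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an arbitrary commutative semiring. We prove that every finitely generated periodic subsemigroup of $M_n(R)$ is finite. This was known for fields and commutative rings, and for the tropical and max-plus semirings. The proof passes to a minimal counterexample, in which injectivity of multiplication takes the place of additive cancellation and separates one dominant summand from every invertible sum. As consequences we obtain a computable bound, independent of $R$, for matrix semigroups satisfying a law $x^a=x^b$, and we reduce the finiteness problem over a computable commutative semiring to the case of a single matrix.
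\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Burnside problem; commutative semiring; matrix semigroup; periodic semigroup; uniformly recurrent word.

\noindent\textbf{2020 Mathematics Subject Classification.} Primary 16Y60, 20M05; Secondary 15A80, 68R15.

\section{Introduction}

In this paper a \emph{commutative semiring} has an associative and commutative addition with neutral element $0$, and an associative, commutative and distributive multiplication with $0x=0$. It need not have an identity. A semigroup is \emph{periodic} if each of its elements has only finitely many distinct powers. The Burnside problem for matrices over $R$ asks whether every finitely generated periodic subsemigroup of the multiplicative semigroup $M_n(R)$ is finite.

Over a commutative ring the answer is positive, and so it is positive over every commutative semiring that embeds in a ring. It is also positive over the max-plus semiring $\Rmax=(\mathbb{R}\cup\{-\infty\},\max,+)$. Homomorphisms into these two kinds of semiring do not, however, detect finiteness in general. For example, adjoin $0$ and $\infty$ to an infinite cyclic group $\langle t\rangle$, with
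\[
x+x=x,\qquad x+y=\infty,\qquad x\cdot\infty=\infty\qquad(x,y\neq0,\ x\neq y).
\]
Every homomorphism from this semiring to a ring is zero, and every unital homomorphism to $\Rmax$ identifies all powers of $t$.

The known cases were obtained by two different methods. McNaughton and Zalcstein \cite{MZ} extended Schur's theorem on periodic linear groups to matrix semigroups over fields; a short proof is in \cite{Steinberg}. Straubing \cite{Straubing} treated coefficient rings more general than fields by means of polynomial identities. These arguments depend on subtraction. Simon \cite{Simon} solved the problem over $(\N\cup\{\infty\},\min,+)$ by a combinatorial argument based on Brown's local finiteness theorem \cite{Brown}, and Gaubert \cite{Gaubert} solved it over $\Rmax$. These arguments depend on the fact that every sum equals one of its summands. Among later work, \cite{AK} studies permutation properties of matrices over semirings with that property, and \cite{GLSW} studies Burnside problems for quotients of linear semigroups.

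These results leave the problem open for a general commutative semiring, and even for a general one with $1+1=1$. We know of no earlier solution in either generality. The following theorem gives a positive answer with no hypothesis on the addition.

\begin{theorem}\label{main}
Let $R$ be a commutative semiring and let $n\geq1$. Every finitely generated periodic subsemigroup of $M_n(R)$ is finite.
\end{theorem}

Equivalently, if finitely many matrices over $R$ have infinitely many products, then one of those products has infinitely many powers. The proof uses the following three published results. In particular, it builds on the cases of fields and of $\Rmax$ and does not reprove them.
\begin{enumerate}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\item Theorem~\ref{main} holds for $R=\mathbb{Q}$ \cite{MZ}.
\item Theorem~\ref{main} holds for $R=\Rmax$ \cite{Gaubert}.
\item Shirshov's height theorem \cite{Shirshov,Rowen}: if a ring is generated by a finite set and satisfies a nonzero multilinear identity with coefficients $\pm1$, then for some $h$ it is additively spanned by the products $w_1^{k_1}\cdots w_j^{k_j}$, where $j\leq h$ and each $w_i$ is a product of at most $h$ generators.
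\end{enumerate}

Two steps of our proof parallel the method of Gu, Qi and Cheng \cite{GQC}, who proved that injectivity of a square matrix over a commutative semiring is invariant under transpose. They keep an alternating sum as an even and an odd half, and they use injectivity of a multiplication, in place of additive cancellation, to separate individual summands from a sum. The Burnside problem has no injectivity hypothesis, but in Section~2 we pass to a minimal counterexample, where each scalar either acts injectively or collapses the products under study to a finite set. Section~3 applies the parity splitting to the standard polynomial, and Section~4 proves the separation lemma that we need. Section~5 deduces that $1+1=1$ in a minimal counterexample, and Section~6 excludes this case. Section~7 completes the proof and gives two applications.

\section{Recurrent sequences and critical pairs}

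We write $x\leq y$ if $x+z=y$ for some $z$. A congruence is \emph{nontrivial} if it is different from equality; it may have just one class. Congruences are applied to matrices entrywise.

A two-sided infinite word over a finite alphabet is \emph{uniformly recurrent} if each of its finite factors occurs in every sufficiently long factor. Such words are a standard tool in Burnside problems; see \cite{dLV}. We use two classical facts.
\begin{enumerate}
\renewcommand{\labelenumi}{(W\arabic{enumi})}
\item For every infinite set of words over a finite alphabet, there is a uniformly recurrent word all of whose factors are factors of members of that set. This is the existence of minimal subshifts.
\item A two-sided word that is invariant under no nonzero shift has at least $m+1$ factors of each length $m$ \cite{MH}.
\end{enumerate}

Suppose that a semigroup has a finite generating set whose members are assigned positive integer \emph{sizes}. Order words first by total size and then lexicographically. This is a well-order compatible with concatenation. A word is \emph{reduced} if it is the least word with its value in the semigroup. Factors of reduced words are reduced. By (W1), an infinite semigroup therefore has a uniformly recurrent word all of whose factors are reduced.

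A \emph{sequence} will mean a uniformly recurrent word $\xi=(A_k)_{k\in\Z}$ over a finite subset of $M_n(R)$. Its \emph{products} are the matrices
\[
A[k,l]=A_{k+1}A_{k+2}\cdots A_l\qquad(k<l).
\]
They lie in the semigroup $\langle\xi\rangle$ generated by the terms of $\xi$, but need not exhaust it. We say that $\xi$ is \emph{finite modulo} a congruence $\theta$ if its products lie in finitely many classes, and \emph{constant modulo} $\theta$ if the whole semigroup $\langle\xi\rangle$ lies in one class.

A sequence $\eta$ is a \emph{contraction} of $\xi$ if there is a number $d$ such that every factor of $\eta$ has the form
\[
\bigl(A[k_0,k_1],A[k_1,k_2],\ldots,A[k_{m-1},k_m]\bigr),\qquad 1\leq k_j-k_{j-1}\leq d.
\]
We call the $k_j$ the \emph{cuts}. Products of $\eta$ are products of $\xi$, and contractions of $\eta$ are contractions of $\xi$.

\begin{lemma}[Contractions]\label{contract}
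Let $\xi$ be a sequence.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Given integers $k_0<k_1<\cdots$ with bounded gaps, there is a contraction each of whose factors is obtained by cutting at consecutive $k_j$.
\item Suppose that arbitrarily long intervals of $\Z$ are given, each colored from a fixed finite set. There are a color and a contraction each of whose factors is obtained by cutting at positions of that color within one of the intervals.
\item A contraction of $\xi$ is finite modulo $\theta$ if and only if $\xi$ is.
\item Let $\varphi$ map the products of $\xi$ to a finite subset of a semigroup, with
\[
\varphi(A[k,m])=\varphi(A[k,l])\,\varphi(A[l,m])\qquad(k<l<m).
\]
Then $\varphi$ takes a single, idempotent, value on the products of some contraction. In particular, if $\xi$ is finite modulo $\theta$, then some contraction is constant modulo $\theta$.
\end{enumerate}
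\end{lemma}

\begin{proof}
Part (i) follows from (W1). For (ii), apply (W1) to the words whose letters are the pairs consisting of $A_k$ and the color of $k$. Choose a color occurring in the resulting word and cut after each of its occurrences. The blocks have bounded length and form a uniformly recurrent word. Their products form the required contraction.

For (iii), every factor of $\xi$ occurs between the first and last cuts of any sufficiently long factor of the contraction $\eta$. Hence every product of $\xi$ has the form $XYZ$, where $Y$ is a product of $\eta$, the matrices $X,Z$ are products of at most $d$ terms of $\xi$, and any of the three may be absent. This gives one implication, and the other is clear.

Part (iv) is a variant of Brown's lemma \cite{Brown}. Replace $\xi$ by a contraction for which the set $F$ of values of $\varphi$ is as small as possible. Every further contraction then has the same set of values. Color each $k>0$ by $\varphi(A[0,k])$. Part (ii) gives a color $a\in F$ such that $af=a$ for all $f\in F$. Coloring $k<0$ by $\varphi(A[k,0])$ similarly gives $b\in F$ with $fb=b$ for all $f\in F$. Thus $a=ab=b$, and every factor of $\xi$ containing a factor of value $a$ has value $a$. By uniform recurrence this applies to all long factors. Now use (i) with large gaps.
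\end{proof}

Call $(R,\xi)$ a \emph{critical pair} if $R$ has an identity and the following conditions hold: the semigroup $\langle\xi\rangle$ is periodic; the sequence $\xi$ has infinitely many products, but is finite modulo every nontrivial congruence; and every $a\in R$ for which $x\mapsto ax$ is injective is a unit.

By Lemma~\ref{contract}, a critical pair remains critical when $\xi$ is replaced by a contraction. In this way we may make $\xi$ constant modulo any congruence modulo which it is finite. We keep the notation $A[k,l]$ after such a replacement.

For $Z\subseteq R$, let $\ann(Z)$ be the congruence consisting of the pairs $(x,y)$ with $zx=zy$ for all $z\in Z$.

\begin{lemma}[Critical pairs]\label{critical}
If Theorem~\ref{main} is false, then a critical pair exists. In a critical pair:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item a finite intersection of nontrivial congruences is nontrivial;
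\item $\ann(Z)$ is nontrivial for every finite set $Z$ of nonunits, and the nonunits form an ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
A commutative semiring $R$ embeds in the unital semiring $\N\times R$ with product $(k,x)(l,y)=(kl,ky+lx+xy)$. So we may start from a counterexample over a unital $R$. A uniformly recurrent word with reduced factors gives a sequence $\xi$ that has infinitely many products and generates a periodic semigroup.

Consider a chain of congruences modulo which $\xi$ is not finite. If $\xi$ were finite modulo their union, some contraction would be constant modulo the union. This is expressed by the finitely many relations $X\equiv X'\equiv XX'$ among its terms. These hold modulo one member of the chain, contrary to Lemma~\ref{contract}(iii). By Zorn's lemma, we may thus pass to a quotient of $R$ in which $\xi$ has infinitely many products and is finite modulo every nontrivial congruence.

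Now invert all elements that act injectively. The semiring embeds in the resulting semiring of fractions. Clearing denominators shows that nontrivial congruences restrict to nontrivial congruences. If a fraction acts injectively, then so does its numerator, so the fraction is a unit. We have obtained a critical pair.

If $\xi$ is finite modulo finitely many congruences, it is finite modulo their intersection. This proves (i). For a nonunit $z$ the congruence $\ann(\{z\})$ is nontrivial, so (i) gives the first part of (ii). A linear combination of nonunits therefore does not act injectively, which gives the second part.
\end{proof}

Until the end of Section~6, $(R,\xi)$ denotes a critical pair.

\section{Parity halves of the standard polynomial}

We begin with congruences that measure the failure of additive cancellation. Say that $w$ \emph{equalizes} $x$ and $y$ if $x+w=y+w$. Every $w'\geq w$ then equalizes them too. For $\tau\in R$, write $x\mathrel{\sigma_\tau}y$ if there is an $f\in\tau\N[\tau]$, called a \emph{witness}, such that
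\begin{equation}\label{sigma}
x+fx=y+fx\qquad\text{and}\qquad x+fy=y+fy.
\end{equation}
This relation is reflexive, symmetric, and compatible with addition and multiplication. It is also transitive. Indeed, by adding witnesses we may use the same $f$ for $(x,y)$ and $(y,z)$. Then $fy$ equalizes $x$ and $z$, and
\[
(f+f^2)x=f(y+fx)\geq fy,\qquad (f+f^2)z=f(y+fz)\geq fy.
\]
Thus $\sigma_\tau$ is a congruence. We write $\sim$ for $\sigma_1$, whose witnesses are natural numbers. On $(R,+)$ it is the least separative congruence of Hewitt and Zuckerman \cite{HZ}.

For matrices $X_1,\ldots,X_d$, let $\St_0(X_1,\ldots,X_d)$ be the sum of $X_{\pi(1)}\cdots X_{\pi(d)}$ over the even permutations $\pi$, and let $\St_1$ be the corresponding sum over the odd permutations. The following identity is proved by the pairing used for repeated columns in \cite[Lemma~2]{GQC}.

\begin{lemma}[Parity identity]\label{parity}
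If $d=n^2+1$, then $\St_0=\St_1$ identically on $M_n(R)$.
\end{lemma}

\begin{proof}
Both sides are $R$-multilinear, so we may assume that the $X_j$ are matrix units. Two of them are equal. Composition with the corresponding transposition matches the even terms with the odd terms.
\end{proof}

The next proof constructs a ring from one class of matrices. Once the ring is available, the argument is the familiar one for rings with a polynomial identity; compare \cite{Straubing}.

\begin{lemma}[The separative case]\label{separative}
If $\sim$ is equality, then $1+1=1$ in $R$.
\end{lemma}

\begin{proof}
Write $x\asymp y$ if $x\leq Ny$ and $y\leq Nx$ for some integer $N\geq1$. This is a congruence, and $1\asymp1+1$. Suppose that $1+1\neq1$. Then we may assume that $\xi$ is constant modulo $\asymp$. Let $\mathcal{C}\subseteq M_n(R)$ be the class containing $\Gamma=\langle\xi\rangle$. It is closed under multiplication because it contains a semigroup, and under addition because $X+X\asymp X$.

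If $x\asymp y\asymp z$ and $x+z=y+z$, then $z\leq Nx$ and $z\leq Ny$ for some $N$. Hence $x\sim y$, that is, $x=y$. Thus addition in $\mathcal{C}$ is cancellative, and $\mathcal{C}$ embeds in its ring of differences. By Lemma~\ref{parity} and multilinearity, this ring satisfies $\St_0-\St_1=0$.

Let $D$ be the subring generated by $\Gamma$. Since $\Gamma$ is periodic, the spanning set in (C) is finite, so $D$ is a finitely generated abelian group. The finite-dimensional algebra $\mathbb{Q}\otimes D$ embeds in a matrix algebra over $\mathbb{Q}$, and the image of $\Gamma$ in it is finite by (A). The kernel of $D\to\mathbb{Q}\otimes D$ is finite. Hence $\Gamma$ is finite, a contradiction.
\end{proof}

\section{Separation of a dominant summand}

We now use injectivity to remove the extra summands in \eqref{sigma}. The binomial expansion of a large power of $1+\tau$ already contains these summands, and that power can be cancelled.

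\begin{lemma}[Binomial cancellation]\label{binomial}
Suppose that $1+\tau$ is a unit. Then either $\sigma_\tau$ is equality, or $\tau$ is a unit and $\sigma_{\tau^{-1}}$ is equality.
\end{lemma}

\begin{proof}
First let $\tau$ be a nonunit. Suppose that $\tau x=\tau y$ and that $x\mathrel{\sigma_\tau}y$ with witness $f$. For large $k$ we have $(1+\tau)^k=1+g$ with $g\in\tau\N[\tau]$ and $g\geq f$. Therefore
\[
(1+\tau)^kx=x+gx=y+gx=y+gy=(1+\tau)^ky,
\]
and injectivity gives $x=y$. Thus $\sigma_\tau\cap\ann(\{\tau\})$ is equality. By Lemma~\ref{critical}, so is $\sigma_\tau$.

Now let $\tau$ be a unit. By Lemma~\ref{critical}(i), it suffices to show that $x=y$ whenever $(x,y)$ lies in $\sigma_\tau\cap\sigma_{\tau^{-1}}$. After enlarging the witnesses, we may take them to be
\[
M(\tau+\cdots+\tau^d)\qquad\text{and}\qquad M(\tau^{-1}+\cdots+\tau^{-d})
\]
with $M,d\geq1$. Choose $k\geq\max(2M,2d+1)$ and put $r=M(\tau+\cdots+\tau^{k-1})$. For $0\leq j\leq k$, one of the intervals $[j+1,j+d]$ and $[j-d,j-1]$ lies in $[1,k-1]$. Hence each of $rx$ and $ry$ equalizes $\tau^jx$ and $\tau^jy$. Replacing one monomial at a time, we see that each of them equalizes $hx$ and $hy$ whenever $h$ is a sum of such powers $\tau^j$.

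Since $\binom kj\geq2M$ for $0<j<k$, we can write $(1+\tau)^k=2r+r'$, where $r'$ is such a sum. Using first $rx$ and then $ry$ to equalize, we obtain
\[
(1+\tau)^kx=rx+(r+r')x=rx+(r+r')y=ry+(r+r')y=(1+\tau)^ky.
\]
Injectivity again gives $x=y$.
\end{proof}

\begin{lemma}[Dominant summand]\label{dominant}
Suppose that $a=a_1+\cdots+a_m$ is a unit. There is an index $r$ such that $a_r$ is a unit and the following statements hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $a_j'\sim a_j$ for all $j$ and $a_r'$ is a unit, then $a_1'+\cdots+a_m'=a\,a_r'/a_r$.
\item If $1+1=1$, then $a=a_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $m=1$ is clear. Let $m=2$. Since the nonunits form an ideal, one of the summands is a unit. By Lemma~\ref{binomial}, we can number the summands so that $a_1$ is a unit and $\sigma_\tau$ is equality for $\tau=a_2/a_1$. We take $r=1$.

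In (i), the element $\tau'=a_2'/a_1'$ satisfies $\tau'\sim\tau$, so $N\tau$ equalizes $\tau$ and $\tau'$ for some $N$. Both $N\tau(1+\tau)$ and $N\tau(1+\tau')$ are at least $N\tau$. Hence $N\tau$ is a witness for $(1+\tau)\mathrel{\sigma_\tau}(1+\tau')$. It follows that $1+\tau'=1+\tau$, which is (i). If $1+1=1$, then $\tau$ is a witness for $(1+\tau)\mathrel{\sigma_\tau}1$, which gives (ii).

For $m>2$, apply this to the two summands $a_1$ and $b=a_2+\cdots+a_m$. If $a_1$ is selected, take $r=1$. Otherwise $b$ is a unit, and induction gives an index $r$ for $b$. In (i), the sum $b'=a_2'+\cdots+a_m'$ is then the unit $b\,a_r'/a_r$, and $b'\sim b$. So $a_1'+b'=a\,b'/b=a\,a_r'/a_r$. In (ii) we have $a=b=a_r$.
\end{proof}

\section{Constant parts and exchange of factors}

Both remaining cases will end in the same contradiction: the terms of $\xi$ cannot be obtained from a single matrix by adding nonunits. We first prove the identity needed for this.

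\begin{lemma}[Exchange identity]\label{exchange}
Let $v,s,t\in M_n(R)$. Suppose that every product of these matrices that involves $s$ or $t$ is unchanged when a factor $v+s$ or $v+t$ is inserted at any place, including either end. Then
\[
sv+vt+st=tv+vs+ts.
\]
\end{lemma}

\begin{proof}
Since $vt+st=t=tv+ts$, we must prove that $t$ equalizes $sv$ and $vs$. Insertion in $tv$ gives
\[
tvv+tsv=tv=tvv+ttv,\qquad vtv+ttv=tv=vtv+stv.
\]
In particular $tvv\leq tv$ and $vtv\leq tv$, so $tv$ equalizes $tsv$, $ttv$ and $stv$. Put $w=tv+tst$. Then
\[
t=tv+ts(v+t)=w+tsv=w+stv,
\]
and consequently
\[
vsv+t=w+(v+t)sv=w+sv=w+s(v+t)v=svv+t.
\]
Next, $vst+sst=st=svt+sst$ and $sst\leq(v+s)^2t=t$. Hence $vst+t=svt+t$. Since $vs=vsv+vst$ and $sv=svv+svt$, these two equalities give $vs+t=sv+t$.
\end{proof}

The last step of the next proof adapts the permutation argument of Restivo and Reutenauer \cite{RR}.

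\begin{lemma}[No constant part]\label{constant}
There is no matrix $U$ such that every term of $\xi$ has the form $U+Q$ with all entries of $Q$ nonunits.
\end{lemma}

\begin{proof}
Suppose that $U$ exists. Choose $Q$ for each of the finitely many distinct terms, let $Z$ be the set of entries of these matrices, and let $J$ be the ideal generated by $Z$. The congruence $\theta=\ann(Z)$ is nontrivial. Commutativity of $R$ gives the following rule.
\begin{equation}\label{rule}
\parbox{0.8\textwidth}{If one factor of a matrix product lies in $M_n(J)$, then any other factor may be replaced by a $\theta$-congruent matrix without changing the product.}
\end{equation}

Let $\eta$ be a contraction that is constant modulo $\theta$. The semigroup $\Gamma=\langle\eta\rangle$ is infinite and periodic; choose an idempotent $E\in\Gamma$. Write each distinct term of $\eta$ as some $A[k,l]$ and give it size $l-k$. A word $f$ of size $\ell$ in these generators has a value of the form $U^\ell+Q_f$, with $Q_f\in M_n(J)$.

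Let $f,g$ be words of the same size $\ell$, and put
\[
v=EU^\ell E,\qquad s=EQ_fE,\qquad t=EQ_gE.
\]
The matrices $v+s$ and $v+t$ lie in $\Gamma$, so they are congruent to $E$. By \eqref{rule}, the hypothesis of Lemma~\ref{exchange} holds. For $X_1,X_2,X_3\in\Gamma$, the same rule gives
\[
X_1(U^\ell+Q_f)X_2(U^\ell+Q_g)X_3=X_1U^\ell X_2U^\ell X_3+sv+vt+st.
\]
By Lemma~\ref{exchange}, the right side is symmetric in $f$ and $g$. Thus the words $xfygz$ and $xgyfz$ have the same value for all nonempty words $x,y,z$.

Take a uniformly recurrent word in the generators of $\Gamma$ with reduced factors. Since $\Gamma$ is periodic, high powers of a word are not reduced, so this infinite word is invariant under no nonzero shift. By (W2), the number of its factors of length at most $m$ grows at least quadratically with $m$, whereas their sizes are $O(m)$. Hence it has factors $f>g$ of the same size. By recurrence it has a factor $xfygz$ with $x,y,z$ nonempty. This factor has the same value as the smaller word $xgyfz$, a contradiction.
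\end{proof}

\begin{lemma}[Additive idempotence]\label{idempotent}
In a critical pair, $1+1=1$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{separative}, the congruence $\sim$ is nontrivial. Define two finer equivalence relations by
\begin{align*}
x\approx y&\iff x\sim y,\text{ and $x,y$ are both units or both nonunits},\\
x\cong y&\iff x=y,\text{ or $x\sim y$ and $x,y$ are both nonunits}.
\end{align*}
Both are compatible with multiplication. If $x\approx y$ and $x+z$ is a unit, Lemma~\ref{dominant}(i) shows that $y+z$ is a unit. If moreover $x,y$ are nonunits, the selected summand must be $z$, and the same lemma gives $y+z=x+z$. Hence both relations are congruences.

Each class of $\sim$ contains at most two classes of $\approx$. So $\xi$ is finite modulo $\approx$, and we may assume that it is constant. Choose an idempotent $E$ in $\Gamma=\langle\xi\rangle$. All matrices of $\Gamma$ have their unit entries in the same positions.

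Let $(p,q)$ be such a position. Apply Lemma~\ref{dominant} to the expansion of $E_{pq}=(E^4)_{pq}$ as a sum of products of four entries. It gives indices $p=p_0,p_1,\ldots,p_4=q$ such that each $E_{p_{j-1}p_j}$ is a unit and, for all $X_1,\ldots,X_4\in\Gamma$,
\[
(X_1X_2X_3X_4)_{pq}=E_{pq}\prod_{j=1}^4\chi_j(X_j),
\qquad\text{where }\chi_j(X)=\frac{X_{p_{j-1}p_j}}{E_{p_{j-1}p_j}}.
\]
Since $EXEE=EEXE$, we have $\chi_2=\chi_3$ on $\Gamma$. Therefore
\[
X_1X_2X_3X_4\cong X_1X_3X_2X_4.
\]
Modulo $\cong$, all factors of a product of generators other than the first and last can thus be collected into powers of the generators. By periodicity, $\Gamma$ has finite image modulo $\cong$.

We may now make $\xi$ constant modulo $\cong$. Its terms then have the same unit entries in the same positions. Let $U$ have these entries, and zeros elsewhere. This contradicts Lemma~\ref{constant}.
\end{proof}

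\section{Tight paths in the idempotent case}

We now know that $1+1=1$. Thus $\leq$ is a partial order, sums are least upper bounds, and by Lemma~\ref{dominant}(ii) an invertible sum equals one of its summands.

A \emph{path} over $[k,l]$ is a tuple of indices $(p_k,\ldots,p_l)$. Its \emph{weight} is $\prod_{j=k+1}^l(A_j)_{p_{j-1}p_j}$. Call the path \emph{tight} if its weight is a unit and equals $A[k,l]_{p_kp_l}$. Every unit entry of a product is the weight of a tight path. Subpaths of tight paths are tight. Indeed, if the weight is $w'ww''$, where $w$ is the weight of the subpath and $a\geq w$ is the corresponding matrix entry, then $w'aw''\leq w'ww''$, and so $a=w$.

The main difficulty is that a closed tight path need not remain tight when it is repeated, so periodicity does not apply directly to its weight. The next lemma deals with this.

\begin{lemma}[Recurrent tight paths]\label{diagonal}
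Fix an index $i$. Suppose that all the entries $c[k,l]=A[k,l]_{ii}$ are units and that $c[k,m]=c[k,l]\,c[l,m]$ for $k<l<m$. Then $\xi$ has a contraction all of whose products have $(i,i)$ entry $1$.
\end{lemma}

\begin{proof}
The hypothesis passes to contractions. By Lemma~\ref{contract}(iv), applied in the group of units, it suffices to find a contraction for which the $c[k,l]$ take finitely many values. Note that if $\xi$ is constant modulo a congruence, then $c[k,l]\,c[l,l+1]\equiv c[l,l+1]$, and so $c[k,l]\equiv1$.

Let $G$ be the finitely generated abelian group generated by the unit entries of the terms of $\xi$. It contains every unit entry of every product. We keep $G$ fixed when contracting.

\emph{First case: some nontrivial congruence identifies no element $g<1$ of $G$ with $1$.} Make $\xi$ constant modulo this congruence. Put $B[k,l]=A[k,l]/c[k,l]$, and let $B[l,l]$ be the identity matrix. Since $B[k,l]_{ii}=1$, for fixed $l$ and $p$ we have
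\begin{equation}\label{chain}
B[l-1,l]_{ip}\leq B[l-2,l]_{ip}\leq B[l-3,l]_{ip}\leq\cdots.
\end{equation}
Any two units in this chain are equal, because their ratio lies in $G$, is comparable with $1$, and is congruent to $1$. Hence the chain switches between units and nonunits at most twice.

A factor of $\xi$ ending at $l$ determines an initial segment of \eqref{chain} for each $p$. Choose a factor $u$ for which the total number of switches in these $n$ segments is maximal. Extending $u$ to the left produces no further switch. Contract $\xi$ by cutting at right ends of occurrences of $u$, with bounded gaps at least as long as $u$. There are then a set $K$ of indices and units $\alpha_p$, for $p\in K$, such that for all $k<l$,
\[
B[k,l]_{ip}=\alpha_p\quad(p\in K),\qquad B[k,l]_{ip}\text{ is a nonunit}\quad(p\notin K).
\]
Here $i\in K$ and $\alpha_i=1$. For $p\in K$ and every $q$ and $j$, we have
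\begin{equation}\label{step}
\alpha_p\,B[j-1,j]_{pq}\leq B[j-2,j]_{iq}.
\end{equation}

Let $Z$ be the finite set of nonunits $B[j-2,j]_{iq}$ with $j\in\Z$ and $q\notin K$. Choose a contraction $\eta$ that is constant modulo $\ann(Z)$. Let $A[k,l]$ and $A[l,l']$ be any two consecutive terms of $\eta$, and put $Y=B[k,l]$. All positive powers of $Y$ are congruent to $B[l,l']$ modulo $\ann(Z)$. We claim that
\begin{equation}\label{powers}
(Y^m)_{ii}=1\qquad(m\geq1).
\end{equation}

The inequality $\geq$ is clear. For the converse, write each $Y$ as the product of the matrices $B[j-1,j]$ with $k<j\leq l$, and expand $(Y^m)_{ii}$ as a sum over paths. By \eqref{step}, an initial part of a path that stays in $K$ and ends at $p$ has weight at most $\alpha_p$. In particular, a path that never leaves $K$ has weight at most $1$. Suppose that a path first leaves $K$ in a factor $B[j-1,j]$, arriving at $q$. By \eqref{step}, its weight is at most
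\[
z\,\bigl(B[j,l]\,Y^{e}\bigr)_{qi},\qquad\text{where } z=B[j-2,j]_{iq}\in Z,
\]
for some $e\geq0$. If $e=0$, this is at most $B[j-2,l]_{ii}=1$. If $e\geq1$, the factor $z$ allows us to replace $Y^e$ by $B[l,l']$, and the result is at most $B[j-2,l']_{ii}=1$. This proves \eqref{powers}.

Thus $c[k,l]^m$ is an entry of $A[k,l]^m$ for every $m$. By periodicity, $c[k,l]$ has finite order. The $(i,i)$ entries of the terms of $\eta$ therefore generate a finite group, as required.

\emph{Second case: every nontrivial congruence identifies some element $g<1$ of $G$ with $1$.} In particular such elements exist. For $g,h<1$ in $G$, write $h\prec g$ if there is an $M\geq1$ with $g^M\leq h^N$ for all $N\geq1$. This relation is transitive. The members of a chain $g_1\succ g_2\succ\cdots$ are multiplicatively independent. Indeed, a relation $g_j^a=\prod_{l>j}g_l^{a_l}$ with $a\geq1$ would bound all the powers $g_j^{aN}$ below by one power of $g_j$, whereas the powers of $g_j$ strictly decrease. Since $G$ has finite rank, we can choose $g<1$ in $G$ for which no $h\prec g$ exists.

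Write $x\mathrel\rho y$ if $g^Nx\leq y$ and $g^Ny\leq x$ for some $N\geq0$. This is a congruence, and it is nontrivial because $g\mathrel\rho1$. Let $W$ be the class of $1$. It is closed under sums and products. We claim that it consists of units. Otherwise, after multiplying by a power of $g$, we find a nonunit $x$ with $g^M\leq x\leq1$. The hypothesis of this case, applied to $\ann(\{x\})$, gives $h<1$ in $G$ with $xh=x$. Then $g^M\leq x=xh^N\leq h^N$ for all $N$, contrary to the choice of $g$.

So $W$ is a group, and it is totally ordered by Lemma~\ref{dominant}(ii). Every element of $W$ lies between two powers of $g$. Hence the usual formula
\[
\lambda(w)=\inf\{a/b:\ a\in\Z,\ b\geq1,\ w^b\leq g^{-a}\}
\]
defines an order-preserving homomorphism $W\to\mathbb{R}$ with $\lambda(g)=-1$. It is injective on $W\cap G$, since an element $h<1$ of $G$ in its kernel would satisfy $h\prec g$.

Let $T$ be the subsemiring of elements bounded above by a member of $W$. If $x\in T\setminus W$ and $w\in W$, then $x+w\in W$, so $x+w=w$ by Lemma~\ref{dominant}(ii). As $W$ has no least element,
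\[
P:=T\setminus W=\{x\in R:\ x\leq w\text{ for all }w\in W\}.
\]
This set is an ideal of $T$. Both $T$ and $P$ are downward closed unions of $\rho$-classes. Setting $\lambda=-\infty$ on $P$ extends $\lambda$ to a semiring homomorphism $T\to\Rmax$.

Make $\xi$ constant modulo $\rho$, and choose $E\in\Gamma=\langle\xi\rangle$. The $(i,i)$ entries of all matrices in $\Gamma$ lie in $W$. Hence $E_{ip}E_{pi}\leq(E^2)_{ii}$ lies in $T$ for every $p$. Let $C$ be the set of $p$ for which $E_{ip}E_{pi}\in W$. Then $i\in C$, and $E_{ip}$ is a unit for $p\in C$. For $X\in\Gamma$ put
\[
\widehat X_{pq}=E_{ip}X_{pq}/E_{iq}\qquad(p,q\in C).
\]
These entries lie in $T$, because $E_{ip}X_{pq}\leq(EX)_{iq}\mathrel\rho E_{iq}$. For $X,Y\in\Gamma$,
\[
\widehat{XY}_{pq}=\sum_{r\in C}\widehat X_{pr}\widehat Y_{rq}
+\sum_{r\notin C}\frac{E_{ip}X_{pr}Y_{rq}E_{qi}}{E_{iq}E_{qi}}.
\]
In the second sum the denominator lies in $W$, and each numerator is at most $(EX)_{ir}(YE)_{ri}$, which is $\rho$-congruent to $E_{ir}E_{ri}\in P$. So the second sum lies in $P$. It follows that $X\mapsto(\lambda(\widehat X_{pq}))_{p,q\in C}$ is a homomorphism from $\Gamma$ to a matrix semigroup over $\Rmax$. Its image is finite by (B). Since $\widehat X_{ii}=X_{ii}$ and $c[k,l]\in W\cap G$, the $c[k,l]$ take finitely many values.
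\end{proof}

\begin{lemma}[Existence of a constant part]\label{last}
There are a contraction of $\xi$ and a matrix $U$ such that every term of the contraction has the form $U+Q$ with all entries of $Q$ nonunits.
\end{lemma}

\begin{proof}
Let $I$ be the set of indices $i$ with $A[k,l]_{ii}=1$ for all $k<l$. It can only grow under contraction, so we may assume that no contraction enlarges it.

Tight paths that avoid $I$ have bounded length. Otherwise, color the positions along arbitrarily long such paths by their indices $p_k$, and apply Lemma~\ref{contract}(ii). Since subpaths are tight, the resulting contraction satisfies the hypothesis of Lemma~\ref{diagonal} for an index $i\notin I$. That lemma then enlarges $I$. Consequently there is an $L\geq2$ such that
\begin{equation}\label{visit}
\text{every tight path with at least $L$ steps has an interior vertex in $I$.}
\end{equation}
The same holds for every contraction, with its own value of $L$.

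Follow a tight path, and on reaching an index in $I$ jump to the last occurrence of that index. The omitted parts are tight and so have weight $1$. By \eqref{visit}, at most $(n+1)L$ steps remain. Hence the set $V$ of unit entries of products of $\xi$ is finite.

For a product $X$, put
\begin{align*}
\Lambda(X)&=\{(p,i,g):\ i\in I,\ g\in V,\ g\leq X_{pi}\},\\
\Lambda'(X)&=\{(i,q,g):\ i\in I,\ g\in V,\ g\leq X_{iq}\}.
\end{align*}
By the definition of $I$, we have $\Lambda(A[k,l])\subseteq\Lambda(A[k,l+1])$. Choose a factor $u$ whose product has $\Lambda$ of maximal cardinality. Contract by cutting at left ends of occurrences of $u$, with bounded gaps at least as long as $u$. Then $\Lambda$ is the same for all products. A second, symmetric, contraction does the same for $\Lambda'$. Choose $L$ satisfying \eqref{visit} for the resulting sequence.

Let $X$ and $Y$ each be a product of $L$ consecutive terms, and suppose that $X_{pq}$ is a unit. By \eqref{visit}, we can split $X$ into two products $X'X''$ so that $X_{pq}=X'_{pi}X''_{iq}$ for some $i\in I$, with both factors in $V$. Split $Y$ into two products $Y'Y''$ in any way. Since $\Lambda$ and $\Lambda'$ are constant,
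\[
X_{pq}=X'_{pi}X''_{iq}\leq Y'_{pi}Y''_{iq}\leq Y_{pq}.
\]
By symmetry, equality holds if $Y_{pq}$ is also a unit. Let $U_{pq}$ be this common unit when such an $X$ exists, and $0$ otherwise. Every product $Y$ of $L$ consecutive terms satisfies $U\leq Y$ and agrees with $U$ at the unit entries of $Y$. Thus $Y=U+Q$, where $Q$ is obtained from $Y$ by replacing its unit entries by $0$. Cutting at the multiples of $L$ gives the required contraction.
\end{proof}

\section{Proof of Theorem 1 and applications}

\begin{proof}[Proof of Theorem~\ref{main}]
If the theorem were false, Lemma~\ref{critical} would give a critical pair. Its semiring satisfies $1+1=1$ by Lemma~\ref{idempotent}, so Lemma~\ref{last} applies. The contraction that it provides is again part of a critical pair, and this contradicts Lemma~\ref{constant}.
\end{proof}

\begin{remark}[The role of commutativity]
For rings, a polynomial identity is enough to give a Burnside theorem. For semirings, the identity of Lemma~\ref{parity} is not enough. Take an infinite finitely generated periodic monoid and adjoin new elements $0$ and $\infty$, with $x+y=x\cdot\infty=\infty\cdot x=\infty$ for all nonzero $x,y$. This noncommutative semiring satisfies $\St_0=\St_1$ for every $d\geq3$, since both sides are $\infty$ unless an argument is $0$. Yet the conclusion of Theorem~\ref{main} fails over it with $n=1$.
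\end{remark}

\subsection{Uniform bounds}

Because Theorem~\ref{main} has no hypothesis on $R$, it applies to semirings given by generators and relations.

\begin{corollary}
There is a computable function $N(n,m,a,b)$, defined for $n,m\geq1$ and $1\leq a<b$, with the following property. For every commutative semiring $R$, every $m$-generated subsemigroup of $M_n(R)$ satisfying $x^a=x^b$ has at most $N(n,m,a,b)$ elements.
\end{corollary}

\begin{proof}
Take $m$ generic $n\times n$ matrices over the polynomial semiring in $mn^2$ variables with coefficients in $\N$. Impose entrywise the relations $w^a=w^b$ for all products $w$ of these matrices. Over the quotient semiring they generate a periodic semigroup, which is finite by Theorem~\ref{main}. Hence, for some $L$, every word of length $L$ has the same value as a shorter word. Such an $L$ can be found by enumerating the consequences of the relations. After an identity is adjoined to $R$, every semigroup in the statement is an image of this one. We may take $N=m+m^2+\cdots+m^{L-1}$.
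\end{proof}

\subsection{The finiteness problem}

Mandel and Simon \cite{MS} and Jacob \cite{Jacob} showed that finiteness of a finitely generated semigroup of rational matrices is decidable. Call a semiring \emph{computable} if its elements are coded so that its operations are computable and equality is decidable.

\begin{corollary}
Let $R$ be a computable commutative semiring and let $n\geq1$. Finiteness of finitely generated subsemigroups of $M_n(R)$ is decidable if and only if it is decidable whether a single matrix in $M_n(R)$ has finitely many powers.
\end{corollary}

\begin{proof}
The second problem is a special case of the first. Conversely, for $L=1,2,\ldots$, test whether every product of $L$ generators equals a shorter product, and whether some product of $L$ generators has infinitely many powers. If the semigroup is finite, the first test eventually succeeds. If it is infinite, the second eventually succeeds, by Theorem~\ref{main}.
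\end{proof}

\begin{thebibliography}{99}

\bibitem{MZ}
R. McNaughton and Y. Zalcstein, The Burnside problem for semigroups,
\emph{J. Algebra} \textbf{34} (1975), 292--299.

\bibitem{Steinberg}
B. Steinberg, Yet another solution to the Burnside problem for matrix semigroups,
arXiv:0811.2541 (2008).

\bibitem{Straubing}
H. Straubing, The Burnside problem for semigroups of matrices,
in \emph{Combinatorics on Words: Progress and Perspectives}, Academic Press, 1983, pp. 279--295.

\bibitem{Simon}
I. Simon, Limited subsets of a free monoid,
in \emph{19th Annual Symposium on Foundations of Computer Science}, IEEE, 1978, pp. 143--150.

\bibitem{Brown}
T. C. Brown, An interesting combinatorial method in the theory of locally finite semigroups,
\emph{Pacific J. Math.} \textbf{36} (1971), 285--289.

\bibitem{Gaubert}
S. Gaubert, On the Burnside problem for semigroups of matrices in the $(\max,+)$ algebra,
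\emph{Semigroup Forum} \textbf{52} (1996), 271--292.

\bibitem{AK}
T. Aird and M. Kambites, Permutability of matrices over bipotent semirings,
arXiv:2101.04016 (2021).

\bibitem{GLSW}
R. Guttenberg, N. Lhote, M. Shirmohammadi, and J. Worrell, Burnside problems for matrix semigroup quotients with applications to border complexity,
arXiv:2611.26102 (2026).

\bibitem{Shirshov}
A. I. Shirshov, On rings with identity relations,
\emph{Mat. Sb.} \textbf{43(85)} (1957), 277--283.

\bibitem{Rowen}
L. H. Rowen, \emph{Polynomial Identities in Ring Theory}, Academic Press, 1980.

\bibitem{GQC}
S. Gu, W. Qi, and Y. Cheng, Transpose symmetry of injectivity over commutative semirings,
arXiv:2608.16205 (2026).

\bibitem{dLV}
A. de Luca and S. Varricchio, \emph{Finiteness and Regularity in Semigroups and Formal Languages}, Springer, 1999.

\bibitem{MH}
M. Morse and G. A. Hedlund, Symbolic dynamics,
\emph{Amer. J. Math.} \textbf{60} (1938), 815--866.

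\bibitem{HZ}
E. Hewitt and H. S. Zuckerman, The $l_1$-algebra of a commutative semigroup,
\emph{Trans. Amer. Math. Soc.} \textbf{83} (1956), 70--97.

\bibitem{RR}
A. Restivo and C. Reutenauer, On the Burnside problem for semigroups,
\emph{J. Algebra} \textbf{89} (1984), 102--104.

\bibitem{MS}
A. Mandel and I. Simon, On finite semigroups of matrices,
\emph{Theoret. Comput. Sci.} \textbf{5} (1977), 101--111.

\bibitem{Jacob}
G. Jacob, Un algorithme calculant le cardinal, fini ou infini, des demi-groupes de matrices,
\emph{Theoret. Comput. Sci.} \textbf{5} (1977), 183--204.

\end{thebibliography}
\end{document}
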